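\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\k}{\Bbbk}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\RR}{\mathcal{R}^1}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\In}{In}

\begin{document}

\title[Dilations and Chen groups]{Dilations and the Chen groups of
right-angled Artin groups}
\author{Claude}
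\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu showed that the Chen groups of a right-angled Artin
group are free abelian, and read off their ranks and Lie bracket from
the defining graph. We deduce this theorem, over the integers, from the
Jacobi identity and the formula for the commutator of two dilations of
a line.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Three invariants of a graph group}
Throughout, $\G=(\V,\E)$ is a finite, nonempty simple graph, and
\[
G=G_\G=\langle\, v\in\V \mid uv=vu \text{ for } \{u,v\}\in\E\,\rangle
\]
is its right-angled Artin group. In \cite{PS}, Papadima and Suciu
express three invariants of $G$ in terms of $\G$: the associated graded
Lie algebra $\gr(G)$, the Chen Lie algebra $\gr(G/G'')$, and the first
resonance variety. The first had been found earlier by Duchamp and Krob
\cite{DK1,DK2}, and the third is obtained in \cite{PS} by linear
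algebra. The second is the deepest of the three computations, and it is
the one we simplify here.

\subsection{Chen groups and induced subgraphs}
For $\emptyset\ne\W\subset\V$, let $\G_\W$ be the subgraph induced on
$\W$, and let $\tilde b_0(\G_\W)+1$ be its number of components. The
\emph{cut polynomial} of $\G$ is
\[
Q_\G(t)=\sum_{\W\subset\V,\ \abs{\W}\ge2}\tilde b_0(\G_\W)\,t^{\abs{\W}}.
\]
Let $\HH$ be the holonomy Lie algebra of $G$. Theorem 4.1 of \cite{PS}
says that $\HH/\HH''$ has no torsion, that it maps isomorphically onto
$\gr(G/G'')$, and that the Chen ranks $\theta_k=\rank\gr_k(G/G'')$
satisfy
\begin{equation}
\label{eq:chen}
\sum_{k\ge2}\theta_k t^k=Q_\G\Big(\frac{t}{1-t}\Big).
\end{equation}

The original proof passes from the group to the Lie algebra by means of
the $1$-formality of Artin groups \cite{KM} and the comparison theorem
of \cite{PS-chen}. It then passes to resolutions over an exterior
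algebra \cite{FL}, from these to resolutions over a polynomial ring
\cite{AAH,AHH}, and finally to the graph, by Hochster's formula
\cite{Ho}.

\subsection{Commutators and dilations}
None of these results is used in our proof, which occupies
\S\ref{sect:chen} and has two steps. First, the Jacobi identity shows
that the brackets of a given multidegree, with support $\W$, are spanned
by $\tilde b_0(\G_\W)$ of them. Second, we let $G$ act on an affine
line. The vertices in one component of $\G_\W$ act as dilations about
$1$, the other vertices of $\W$ act as dilations about $0$, and the
remaining vertices act trivially. Iterated commutators then act as
translations, and the translation vectors supply integer-valued
functionals dual to the spanning set.

These functionals are defined on the Chen groups themselves. For this
reason, one computation gives the absence of torsion, the ranks, and the
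isomorphism $\HH/\HH''\cong\gr(G/G'')$.

\subsection{Related work}
The basis that comes out of the argument is known. Poroshenko and
Timoshenko \cite[Theorem 3.3]{PT} obtained it for the Lie algebra
$\HH/\HH''$, and our first step is a condensed form of their spanning
argument. To prove independence, they restrict to $\G_\W$, collapse each
component to a vertex, and invoke the basis theorem for free metabelian
Lie algebras. Our second step shares with theirs the idea of restricting
to $\G_\W$ and separating its components. In characteristic zero, the
multigraded Hilbert series is also a special case of the work of Aprodu,
Farkas, Raicu, Sammartano, and Suciu \cite{AFRSS} on square-free Koszul
modules. Both of these arguments take place on the infinitesimal side,
so a comparison with the group is still needed to reach the Chen groups.

On the group side, Timoshenko constructed Mal'tsev bases for the
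nilpotent quotients of $G/G''$ by its lower central series in
\cite{T11}, and a basis of $G'/G''$ in \cite{T21}. (For these two papers
we rely on their abstracts and on the survey \cite{PT-survey}.)
Commutators indexed by components of induced subgraphs also occur in
\cite{GPTW,PV}. Our affine actions are specializations of Magnus's
triangular representation \cite{Ma39}, whose use for $G/G''$ is
described in \cite{PT-survey}. The contribution of this note is the
observation that placing the centers at $0$ and $1$ produces a dual
basis outright. As a result, we need no comparison theorem, no embedding
theorem, and no prior knowledge of the free case.

\subsection{The companion formulas}
So that all three computations of \cite{PS} may be found here, we prove
the other two in \S\ref{sect:other}. The arguments in that section
follow known lines, and \S\ref{sect:chen} does not depend on them.

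\section{Graded Lie algebras}
\label{sect:lie}

\subsection{Lower central series}
For a group $\pi$, put $(g,h)=ghg^{-1}h^{-1}$, $\gamma_1\pi=\pi$, and
$\gamma_{k+1}\pi=(\pi,\gamma_k\pi)$. We use the textbook fact that the
commutator makes
$\gr(\pi)=\bigoplus_{k\ge1}\gamma_k\pi/\gamma_{k+1}\pi$ a graded Lie
algebra over $\Z$, generated in degree $1$; see \cite[Chapter 5]{MKS}.
If $\pi''=1$, then $(\gamma_i\pi,\gamma_j\pi)=1$ for $i,j\ge2$, and so
$\gr(\pi)''=0$.

\subsection{Cup products and holonomy}
\label{subsec:holo}
Take coefficients in $\Z$ or in a field. The presentation $2$-complex
$X$ of $G$ is the subcomplex of the torus $(S^1)^\V$ having a circle for
each vertex and a $2$-torus for each edge. Let $\{v^*\}$ be the basis of
$H^1(X)=H^1(G)$ dual to $\V$. Restricting from the torus, we see that
the products $u^*v^*$, one for each edge, form a basis of $H^2(X)$, and
that $u^*v^*=0$ when $\{u,v\}\notin\E$. The same holds in $H^2(G)$,
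which injects into $H^2(X)$ because a $K(G,1)$ is obtained from $X$ by
attaching cells of dimension at least $3$.

By definition, the holonomy Lie algebra $\HH$ is the free Lie algebra on
$H_1(G)=\Z^\V$, modulo the ideal generated by the image of the dual of
the cup product $\bigwedge^2H^1(G)\to H^2(G)$. Therefore
\begin{equation}
\label{eq:holo}
\HH=\Lie(\V)\big/\big([u,v] : \{u,v\}\in\E\big).
\end{equation}
These relations hold in $\gr(G)$ and in the metabelian Lie algebra
$\gr(G/G'')$. Sending each vertex to its class thus defines epimorphisms
of graded Lie algebras
\[
\Psi\colon\HH\surj\gr(G),\qquad
\Psi^{(2)}\colon\HH/\HH''\surj\gr(G/G'').
\]
In degree $1$, both are the identity map of $\Z^\V$.

\section{Dilations and Chen groups}
\label{sect:chen}

\subsection{A spanning set}
\label{subsec:span}
Write $L=\HH/\HH''$. The operators $\ad v$ commute on
$L'=\bigoplus_{k\ge2}L_k$, since $[\ad u,\ad v]=\ad[u,v]$ vanishes
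there. Hence $L'$ is a module over the polynomial ring
$\Z[x_v : v\in\V]$, with $x_v\cdot\xi=[v,\xi]$.

Let $m$ be a monomial of degree $k\ge2$, and let $\supp(m)$ be the set
of vertices $v$ such that $x_v$ divides $m$. For $u,v\in\supp(m)$, put
\[
e_m(u,v)=\frac{m}{x_ux_v}\cdot[u,v]\ \text{ if $u\ne v$},
\qquad e_m(u,u)=0.
\]
Like any Lie algebra generated by $\V$, the algebra $L$ is spanned by
right-normed brackets of vertices. So the elements $e_m(u,v)$ with
$\deg m=k$ span $L_k$.

For each $m$, list the components of $\G_{\supp(m)}$ as
$C_{m,0},\dots,C_{m,r}$, where $r=\tilde b_0(\G_{\supp(m)})$. Choose a
vertex $v_i$ in each $C_{m,i}$, and set
\[
e_{m,i}=e_m(v_i,v_0),\qquad 1\le i\le r.
\]

\begin{lemma}
\label{lem:span}
For $k\ge2$, the elements $e_{m,i}$ with $\deg m=k$ span $L_k$ over $\Z$.
\end{lemma}

\begin{proof}
Let $u,v,w\in\supp(m)$ be distinct. Multiplying the Jacobi identity
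$x_w[u,v]+x_u[v,w]+x_v[w,u]=0$ by $m/(x_ux_vx_w)$ gives
\begin{equation}
\label{eq:additive}
e_m(u,w)=e_m(u,v)+e_m(v,w).
\end{equation}
By skew-symmetry, this also holds when two of the vertices coincide.
Since $e_m$ vanishes on edges, \eqref{eq:additive} shows that it
vanishes on any two vertices joined by a path in $\G_{\supp(m)}$. For
$u\in C_{m,i}$ and $v\in C_{m,j}$, we conclude that
$e_m(u,v)=e_m(v_i,v_j)=e_m(v_i,v_0)-e_m(v_j,v_0)$.
\end{proof}

\subsection{Actions on a line}
We now construct functionals that tell these elements apart.

\begin{lemma}
\label{lem:dual}
Let $m$ be a monomial of degree $k\ge2$, and let $p\colon\V\to\{0,1\}$
be the indicator function of a component of $\G_{\supp(m)}$. There is a
homomorphism $\lambda\colon\gr_k(G/G'')\to\Z$ such that, for every
monomial $m'$ of degree $k$ and all $u,v\in\supp(m')$,
\begin{equation}
\label{eq:dual}
\lambda\big(\Psi^{(2)}e_{m'}(u,v)\big)=
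\begin{cases}
p(u)-p(v)&\text{if $m'=m$},\\
0&\text{if $m'\ne m$}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\Z[[x_v : v\in\V]]$, and let $I$ be the ideal generated by the
variables. The maps $f_{a,b}(z)=(1+a)z+b$, with $a,b\in I$, form a group
$A$ of permutations of $R$. The composites $f_{a,b}f_{c,d}$ and
$f_{c,d}f_{a,b}$ differ by the constant $ad-bc$, so
\begin{equation}
\label{eq:comm}
(f_{a,b},f_{c,d})=f_{0,\,ad-bc}.
\end{equation}
Thus $A''=1$ and, by induction on $j\ge2$, the group $\gamma_jA$
consists of translations by elements of $I^j$.

Put $y_v=x_v$ for $v\in\supp(m)$, and $y_v=0$ for the other vertices.
Let $\rho(v)\in A$ be the dilation with center $p(v)$ and ratio $1+y_v$:
\[
\rho(v)\colon z\mapsto z+y_v\big(z-p(v)\big).
\]
By \eqref{eq:comm}, the commutator $(\rho(u),\rho(v))$ is the
translation by $y_uy_v\,(p(u)-p(v))$. This is zero when $\{u,v\}$ is an
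edge: either an endpoint lies outside $\supp(m)$, or both endpoints lie
in the same component of $\G_{\supp(m)}$. We therefore have a
homomorphism $\rho\colon G/G''\to A$.

For $g\in\gamma_k(G/G'')$, the map $\rho(g)$ is the translation by some
series in $I^k$. Let $\lambda(g)$ be the coefficient of $m$ in that
series. Then $\lambda$ is additive and vanishes on
$\gamma_{k+1}(G/G'')$, so it is defined on $\gr_k(G/G'')$.

To check \eqref{eq:dual}, we may assume $u\ne v$ and write
$m'=x_{w_1}\cdots x_{w_{k-2}}x_ux_v$. The class $\Psi^{(2)}e_{m'}(u,v)$
is represented by $(w_1,(\cdots(w_{k-2},(u,v))\cdots))$. By
\eqref{eq:comm}, this commutator acts as the translation by
\[
y_{w_1}\cdots y_{w_{k-2}}y_uy_v\,\big(p(u)-p(v)\big).
\]
The product of the $y$'s is $m'$ if $\supp(m')\subset\supp(m)$, and is
zero otherwise. Taking the coefficient of $m$ gives \eqref{eq:dual}.
\end{proof}

\subsection{The Chen Lie algebra}
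The two lemmas yield the main theorem.

\begin{theorem}[{\cite[Theorem 4.1]{PS}}]
\label{thm:chen}
For every finite graph $\G$, with group $G=G_\G$ and holonomy Lie
algebra $\HH$, the following hold.
\begin{enumerate}
\item\label{c1} Each graded piece of $\HH/\HH''$ is free abelian.
\item\label{c2} The map $\Psi^{(2)}\colon\HH/\HH''\to\gr(G/G'')$ is an
isomorphism of graded Lie rings.
\item\label{c3} The Chen ranks satisfy
$\sum_{k\ge2}\theta_kt^k=Q_\G\big(t/(1-t)\big)$.
\end{enumerate}
Moreover, for $k\ge2$ the classes $\Psi^{(2)}e_{m,i}$ with $\deg m=k$
form a $\Z$-basis of $\gr_k(G/G'')$.
\end{theorem}

\begin{proof}
Degree $1$ was settled in \S\ref{subsec:holo}, so fix $k\ge2$. For
$\deg m=k$ and $i\ge1$, let $\lambda_{m,i}$ be the functional that
Lemma~\ref{lem:dual} attaches to the component $C_{m,i}$. Then
\[
\lambda_{m,i}\big(\Psi^{(2)}e_{m',j}\big)=\delta_{m,m'}\,\delta_{i,j}.
\]
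Hence the classes $\Psi^{(2)}e_{m,i}$ are linearly independent over
$\Z$. Since the $e_{m,i}$ span $L_k$ by Lemma~\ref{lem:span}, they form
a basis of $L_k$, and the epimorphism $\Psi^{(2)}$ is injective on
$L_k$. This proves Parts \eqref{c1} and \eqref{c2}, as well as the last
assertion.

For Part \eqref{c3}, note that each monomial with support $\W$
contributes $\tilde b_0(\G_\W)$ basis elements, and that these
monomials, counted by degree, have generating function
$(t+t^2+\cdots)^{\abs{\W}}$. Summing over $\W$ gives \eqref{eq:chen}.
\end{proof}

\begin{example}
Suppose $\G$ has $n$ vertices and no edges, so that $G$ is free. A
monomial $m$ then contributes $\abs{\supp(m)}-1$ basis elements. There
are $\binom{n+k-1}{k}$ monomials of degree $k$, and each variable
divides $\binom{n+k-2}{k-1}$ of them. We recover Chen's formula
\cite{Ch}: for $k\ge2$,
\[
\theta_k=n\binom{n+k-2}{k-1}-\binom{n+k-1}{k}=(k-1)\binom{n+k-2}{k}.
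\]
\end{example}

\section{Lower central series and resonance}
\label{sect:other}

\subsection{Cliques and the associated graded Lie algebra}
Put $P_\G(t)=\sum_K t^{\abs{K}}$, where $K$ runs over the cliques of
$\G$, the empty one included. The next proof combines the Magnus
expansion \cite{Ma35} with an identity of Cartier and Foata \cite{CF}.
The use of this expansion for graph groups goes back to Droms \cite{Dr};
see also \cite{Wa,BHS}.

We need the Poincar\'e--Birkhoff--Witt theorem in the following form. A
positively graded Lie algebra over a field, with pieces of finite
dimensions $d_j$, embeds in its enveloping algebra, and the latter has
Hilbert series $\prod_{j\ge1}(1-t^j)^{-d_j}$.

\begin{theorem}[{\cite{DK1,DK2}, \cite[Theorem 3.4]{PS}}]
The Lie algebra $\HH$ presented in \eqref{eq:holo} is torsion-free, the
map $\Psi\colon\HH\to\gr(G)$ is an isomorphism, and the ranks
$\phi_k=\rank\gr_k(G)$ satisfy
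$\prod_{k\ge1}(1-t^k)^{\phi_k}=P_\G(-t)$.
\end{theorem}

\begin{proof}
Let $M$ be the monoid of words in $\V$, taken up to swaps of consecutive
letters that are adjacent in $\G$. Let $M(t)=\sum_{\mu\in M}t^{\abs\mu}$
count its elements by length. For any field $\k$, the presentation
\eqref{eq:holo} identifies the enveloping algebra of $\HH\otimes\k$ with
the monoid algebra $\k[M]$. Hence
\begin{equation}
\label{eq:pbw}
\prod_{j\ge1}(1-t^j)^{-\dim_\k(\HH_j\otimes\k)}=M(t).
\end{equation}
The right side determines the exponents, and does not involve $\k$. So
the finitely generated groups $\HH_j$ are torsion-free, and $\HH$ embeds
in $\Q[M]$.

The rule $v\mapsto1+v$ maps $G$ to the units of the degree completion of
$\Q[M]$. For series $\alpha,\beta$ without constant term,
\[
(1+\alpha,1+\beta)=1+(\alpha\beta-\beta\alpha)(1+\alpha)^{-1}(1+\beta)^{-1}.
\]
It follows that an element of $\gamma_kG$ goes to $1$ plus terms of
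degree at least $k$, and that extracting the term of degree $k$ defines
a Lie map $\gr(G)\to\Q[M]$. Its composite with $\Psi$ fixes the
vertices, and so is the embedding found above. Thus $\Psi$ is injective.

In view of \eqref{eq:pbw}, it remains to show that $P_\G(-t)M(t)=1$. For
$\mu\in M$, let $\In(\mu)$ be the set of letters $v$ of $\mu$ whose first
occurrence is preceded only by neighbors of $v$. This set is unaffected
by swaps. It is a clique, and it is nonempty unless $\mu=1$. Given a
clique $K$, we can write $\mu=(\prod_{v\in K}v)\,\nu$ exactly when
$K\subset\In(\mu)$. The factor $\nu$ is then unique: it is obtained by
erasing the first occurrence of each $v\in K$, an operation that is well
defined on $M$. Therefore
\[
P_\G(-t)M(t)=\sum_{\mu\in M}t^{\abs\mu}
\sum_{K\subset\In(\mu)}(-1)^{\abs K}=1.\qedhere
\]
\end{proof}

\subsection{Disconnected subgraphs and resonance}
Let $\k$ be a field. The resonance variety $\RR(G,\k)$ consists of $0$
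and of those $a\in H^1(G;\k)=\k^\V$ for which $ab=0$ for some
$b\in\k^\V\setminus\k a$. Write $\k^\W$ for the coordinate subspace
indexed by $\W$. The proof below recasts the linear algebra of \cite{PS}
as a dimension count.

\begin{theorem}[{\cite[Theorem 5.5]{PS}}]
The variety $\RR(G,\k)$ is the union of $\{0\}$ and the subspaces
$\k^\W$ for which $\G_\W$ is disconnected.
\end{theorem}

\begin{proof}
Let $a\ne0$, and put $\U=\{v : a_v\ne0\}$. By \S\ref{subsec:holo}, the
equation $ab=0$ means that $a_ub_v=a_vb_u$ for every edge $\{u,v\}$.
Equivalently, $b_u/a_u$ is constant on each component of $\G_\U$, and
$b_v=0$ for each $v\notin\U$ with a neighbor in $\U$. The space of
solutions $b$ thus has dimension $1+\tilde b_0(\G_\U)+s$, where $s$
counts the vertices outside $\U$ with no neighbor in $\U$. So $a$ is
resonant exactly when $\G_\U$ is disconnected or $s>0$. In that case,
$\G_\W$ is disconnected for $\W=\U$ or for some $\W=\U\cup\{v\}$. In the
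opposite case, $\G_\W$ is connected for every $\W\supset\U$.
\end{proof}

\end{document}
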